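\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{\bf\Large A polynomial range for Frankl's conjecture on hypergraphs with one forbidden intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k>\ell$ and put $d=k-\ell-1$. Erd\H{o}s asked how many $k$-subsets of an $n$-set can be chosen with no two meeting in exactly $\ell$ points. For $k\le2\ell+1$ and $k-\ell$ prime, Frankl proved the bound $\binom n\ell\binom{k+d}{k}/\binom{k+d}{\ell}$, which is attained by designs of complete $k$-graphs on $k+d$ vertices. The bound is conjectured to hold without any arithmetic condition. We prove this whenever $d\ge C$ and $k\ge d^C$, where $C$ is an absolute constant, and we determine the cases of equality. More strongly, in this range Katona's shadow inequality for $(\ell+1)$-intersecting families remains true for the $\ell$-shadow when only the intersection size $\ell$ is forbidden. The proof combines fixed-edge decompositions, an exchange argument with sunflowers, and a theorem of Keevash and Long on codes.
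\end{abstract}

\section{Introduction}

A central theme of extremal set theory is that restrictions on pairwise intersections single out a few highly symmetric hypergraphs. This paper concerns one of them, the complete hypergraph, and shows that it stays extremal under a very weak restriction.

Let $k>t\ge1$ and $d=k-t$. A \emph{$k$-graph} is a finite family of $k$-sets, called edges. It is \emph{$t$-intersecting} if any two edges share at least $t$ vertices. Its \emph{$i$-shadow} $\partial_i\F$ consists of the $i$-sets that lie in an edge.

If $|Y|=k+d$, then the complete $k$-graph $\binom Yk$ is $t$-intersecting, and it is extremal in two senses. Katona \cite{Katona} proved that it minimizes $|\partial_i\F|/|\F|$ among $t$-intersecting $k$-graphs, for $d\le i\le k$. Frankl \cite{FranklCritical} proved that for $k\ge d^4$ it is the largest \emph{critical} one, where critical means that no $(k-1)$-set meets every edge in at least $t$ vertices. Lu, Lu, Wang and Wu \cite{LLWW} extended this to $k\ge30d^2$.

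We also take $k$ polynomial in $d$, but we forbid only the single intersection size
\[
\ell=t-1=k-d-1 .
\]
A $k$-graph is \emph{$\ell$-avoiding} if no two edges share exactly $\ell$ vertices. Let $f(n,k,\ell)$ be the maximum size of an $\ell$-avoiding $k$-graph on $n$ vertices. Here is the basic example. If $Y_1,\dots,Y_m$ are $(k+d)$-sets with $|Y_i\cap Y_j|<\ell$ for $i\ne j$, then
\begin{equation}\label{eq:example}
\binom{Y_1}{k}\cup\dots\cup\binom{Y_m}{k}
\end{equation}
is $\ell$-avoiding. It is largest when the $Y_i$ form a Steiner system $S(\ell,k+d,n)$, that is, when they cover each $\ell$-set exactly once.

The problem of determining $f(n,k,\ell)$ was raised by Erd\H{o}s \cite{Erdos} in 1975. Frankl and F\"uredi \cite{FF85} solved it for $k\ge2\ell+2$ and large $n$; see \cite{EKL,KZ} for smaller $n$. For $k\le2\ell+1$ they showed that the order of magnitude is $n^\ell$. The sharp bound is given by the next theorem, under an arithmetic hypothesis.

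\begin{theorem}[Frankl \cite{Frankl83}]\label{thm:frankl}
If $k\le2\ell+1$ and $k-\ell$ is a prime, then
\begin{equation}\label{eq:bound}
f(n,k,\ell)\le\binom n\ell\binom{k+d}{k}\Big/\binom{k+d}{\ell},
\end{equation}
with equality if and only if a Steiner system $S(\ell,k+d,n)$ exists.
\end{theorem}

The proof uses linear algebra modulo a prime, in the manner of Frankl and Wilson \cite{FW}, and it extends to prime powers. The following conjecture goes back to the work of Frankl and of Frankl and F\"uredi in the 1980s; see \cite{Frankl83,FF85,FF87} and the survey \cite{FT}.

\begin{conjecture}\label{conj}
The bound \eqref{eq:bound} holds for all $k\le2\ell+1$.
\end{conjecture}

We prove it as soon as $k$ exceeds a fixed power of $d$, in the stronger form of a shadow inequality.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all $d\ge C$, $k\ge d^C$ and $\ell=k-d-1$. Every $\ell$-avoiding $k$-graph $\F$ satisfies
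\begin{equation}\label{eq:shadow}
|\partial_\ell\F|\ge|\F|\binom{k+d}{\ell}\Big/\binom{k+d}{k}.
\end{equation}
Equality holds if and only if $\F$ has the form \eqref{eq:example}.
\end{theorem}

\begin{theorem}\label{thm:erdos}
For $d,k,\ell$ as in Theorem \ref{thm:main}, the bound \eqref{eq:bound} holds for every $n\ge k$, with equality if and only if a Steiner system $S(\ell,k+d,n)$ exists.
\end{theorem}

By R\"odl's packing theorem \cite{Rodl}, the bound \eqref{eq:bound} is asymptotically sharp as $n\to\infty$. By Keevash's theorem \cite{Keevash}, it is attained for every large $n$ such that $\binom{k+d-i}{\ell-i}$ divides $\binom{n-i}{\ell-i}$ for all $0\le i<\ell$.

Theorem \ref{thm:main} is connected to critical hypergraphs as follows. In an $\ell$-avoiding $k$-graph, the link of each $\ell$-set is an intersecting $(d+1)$-graph, and \eqref{eq:shadow} says that the nonempty links have at most $\binom{2d+1}{d}$ edges on average. No such bound holds for a single link. Even a critical intersecting $(d+1)$-graph can have $d^{(1-o(1))d}$ edges, as Erd\H{o}s and Lov\'asz \cite{EL} showed; see \cite{FWYZ} for a much sharper recent result. We show that large links other than complete ones cannot occur at many $\ell$-sets simultaneously.

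\begin{remark}
We do not settle Conjecture \ref{conj} in full. Our proof says nothing about $d<C$ or about $2d+1\le k<d^C$, and we have not computed $C$.
\end{remark}

Section \ref{sec2} collects the tools and the notation. Section \ref{sec3} contains the proofs of Theorems \ref{thm:main} and \ref{thm:erdos}.

\section{Preliminaries}\label{sec2}

We put $D=d+1$ and assume that $D$ is large. Logarithms are natural. The \emph{distance} of two sets of equal size is $\delta(A,A')=|A\sm A'|$. The \emph{trace} of $A$ on $X$ is $A\cap X$. The \emph{density} of a family of $h$-subsets of an $N$-set is its size divided by $\binom Nh$.

\subsection{Sunflowers}

A \emph{sunflower} with \emph{kernel} $K$ is a family of sets $K\cup A_i$, where the \emph{petals} $A_i$ are nonempty, pairwise disjoint and disjoint from $K$. Erd\H{o}s and Rado \cite{ER} proved that any $v$-graph with more than $v!\,\kappa^v$ edges contains a sunflower with $\kappa$ petals. Regarding a word as a set of (position, letter) pairs gives the first part of the next lemma.

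\begin{lemma}\label{lem:ER}
\textup{(1)} Among more than $v!\,\kappa^v$ distinct words of length $v$, there are $\kappa$ words on which each coordinate is either constant or injective.

\textup{(2)} If a $D$-graph has no sunflower with $2D$ petals and any two of its edges share fewer than $u$ vertices, then it has at most $D^{3u}$ edges.
\end{lemma}
\begin{proof}[Proof of \textup{(2)}]
A maximal matching covers at most $2D^2\le D^3$ vertices, so some vertex lies in at least a $D^{-3}$ fraction of the edges. Pass to its link and repeat. After $u$ steps at most one edge is left.
\end{proof}

\subsection{Codes with a forbidden distance}

We use the following strengthening of a theorem of Frankl and R\"odl \cite{FR}. It is important that $\gamma$ does not depend on $q$.

\begin{theorem}[Keevash and Long \cite{KL}]\label{thm:KL}
For every $0<\beta<1/2$ there is $\gamma>0$ with the following property. If $q\ge3$ and $\beta n<u<(1-\beta)n$, then a subset of $[q]^n$ with no two words at Hamming distance $u$ has at most $q^{(1-\gamma)n}$ elements.
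\end{theorem}

\begin{lemma}\label{lem:codes}
Let $N\ge k\ge D^4$.

\textup{(1)} For every $\beta>0$ there is $\gamma=\gamma(\beta)>0$ such that, if $h\le D$ and $1\le u\le(1-\beta)h$, then a family of $h$-subsets of an $N$-set with no two at distance $u$ has density at most $k^{-\gamma u}$.

\textup{(2)} There is an absolute constant $c>0$ such that, if $0\le r\le D$, then a family of $(D+r)$-subsets of an $N$-set with no two at distance $D$ has density at most $k^{-c(r+1)}$.
\end{lemma}
\begin{proof}
Suppose that the family is $g$-uniform and has density $\mu$. Choose $g$ disjoint random sets of size $q=\lfloor N/g\rfloor\ge\max\{k^{1/2},g^2\}$, and keep the members that meet each of them once. For some choice we obtain a code in $[q]^g$ of density at least $\mu$, in which Hamming distance agrees with $\delta$.

For (1), fix all but $\min\{h,2u\}$ coordinates without decreasing the density, and apply Theorem \ref{thm:KL}.

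For (2), no two words agree in exactly $r$ coordinates. Suppose that $\mu>q^{-b(r+1)}$, where $b\le1/12$ is a small constant. At least a $\mu/2$ fraction of the prefixes $x\in[q]^{2r}$ have a fibre of density at least $\mu/2$. In each such fibre, repeatedly fix a letter that has frequency at least $1/g$ in some coordinate not yet fixed. Each step multiplies the density by at least $q^{1/2}$. Hence the number $i$ of steps is at most $3b(r+1)$, and so $i\le r/2$. Any two of the resulting fibres contain words that differ in every coordinate fixed in neither, since the expected number of agreements there is less than $1$.

If $r=0$, this is already a contradiction. If $r\ge1$, there are at most $q^{6b(r+1)}$ patterns of fixed letters. So the prefixes with some common pattern, say of size $i$, have density at least $q^{-15br}$. For small $b$, Theorem \ref{thm:KL} gives two of them at distance $r+i$. They extend to words with exactly $(r-i)+i=r$ agreements, a contradiction.
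\end{proof}

We also need a standard consequence of the bounded differences inequality \cite{McD}.

\begin{lemma}\label{lem:conc}
Two subsets of a product of $n$ finite probability spaces, each of measure at least $e^{-a}$, contain points at Hamming distance at most $\sqrt{2an}$.
\end{lemma}

\subsection{Links and incidences}

From now on $\cH$ is an $\ell$-avoiding $k$-graph, that is, no two of its edges are at distance $D$. We may add isolated vertices freely. Write $\partial\cH=\partial_\ell\cH$. The \emph{link} of $T\in\partial\cH$ is the intersecting $D$-graph $\cH(T)=\{F\sm T:T\subseteq F\in\cH\}$.

An \emph{incidence} is a pair $(F,P)$ with $F\in\cH$ and $P\in\binom FD$. We identify it with the member $P$ of the link of $F\sm P$. Put
\[
I=\binom kD|\cH|=\sum_{T\in\partial\cH}|\cH(T)|,\qquad B=\binom{2d+1}{d}.
\]
Since $B\binom{k+d}{\ell}=\binom kD\binom{k+d}{k}$, inequality \eqref{eq:shadow} for $\cH$ reads $B|\partial\cH|\ge I$.

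As in the fixed-edge decomposition of \cite{FranklCritical,LLWW}, we shall classify the edges near a fixed edge $E$ by the subset of $E$ that they omit. The following count will be used repeatedly.
\begin{enumerate}
\item[$(*)$] Suppose that each edge $E$ carries a family of $j$-subsets of $E$, and that these families have average density $\rho$. Then at most $\binom Dj\rho I$ incidences $(E,P)$ are such that $P$ contains a member of the family of $E$.
\end{enumerate}

\section{Proof of the main theorem}\label{sec3}

Most of the work goes into finding one nearly complete piece of $\cH$.

\begin{proposition}\label{prop}
There is a constant $C$ such that the following holds for $d\ge C$ and $k\ge d^C$. If $\cH\ne\emptyset$ and $B|\partial\cH|\le I$, then $\cH\cap\binom Yk$ has density at least $1-1/(4D^2)$ in $\binom Yk$ for some $(k+d)$-set $Y$.
\end{proposition}

Suppose that this is false. Then there is a sequence of counterexamples with
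\[
D\to\infty,\qquad \log k/\log D\to\infty .
\]
All asymptotic notation refers to this sequence and is uniform in the edges and sets involved. Put $\theta=D^{-10}$, and call a set of $O(\theta I)$ incidences \emph{negligible}. Since $|\partial\cH|\le I/B$ and $B\ge4^D/(4D)$, a set containing at most $4^De^{-\sqrt D}$ members of each link is negligible.

\medskip
\textbf{First, we show that three kinds of configurations are rare.}
\medskip

Fix $0<\eps<1/200$ and put $w=\lceil\eps D/\log D\rceil$. Let $E,E'$ be edges with $1\le h=\delta(E,E')\le d$. The ordered pair $(E,E')$ is \emph{exposed} if there is an edge $G$, called a \emph{witness}, such that $G$ is disjoint from $E\triangle E'$ and $u=D-\delta(E,G)$ satisfies
\begin{equation}\label{eq:exposed}
\frac{\eps h\log(3D/h)}{2\log D}\le u\le(1-\eps)h .
\end{equation}
The left inequality holds whenever $u\ge\eps h$ or $u\ge w$.

\begin{lemma}\label{lem:exposed}
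At most $\theta I$ incidences $(E,P)$ satisfy $P\supseteq E\sm E'$ for an exposed pair $(E,E')$.
\end{lemma}
\begin{proof}
Fix $E,h,u$, and consider the sets $Q=E\sm E'$ arising from exposed pairs with these parameters. For each $Q$ choose one such $E'_Q$ and a witness $G_Q$. Colour every vertex green independently with probability $h/(2D)$. Keep $Q$ if $E\triangle E'_Q$ is entirely green and $(E\triangle G_Q)\sm Q$ has no green vertex. These two sets are disjoint and have sizes $2h$ and at most $2D$. So $Q$ is kept with probability at least $(h/4D)^{2h}$.

If $Q$ and $Q^*$ are both kept, then $E'_{Q^*}\sm E$ misses $G_Q$, and $Q^*\sm G_Q=Q^*\cap Q$. Therefore
\[
\delta(E'_{Q^*},G_Q)=D-u+\delta(Q,Q^*),
\]
and so $\delta(Q,Q^*)\ne u$. By Lemma \ref{lem:codes}(1), the sets $Q$ have density $\rho\le(4D/h)^{2h}k^{-\gamma u}$, where $\gamma=\gamma(\eps)$. By \eqref{eq:exposed},
\[
\binom Dh\rho\le(3D/h)^{4h}k^{-\gamma u}\le D^{8u/\eps}k^{-\gamma u}\le k^{-\gamma/2}.
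\]
Now apply $(*)$ and sum over $h$ and $u$.
\end{proof}

\begin{lemma}\label{lem:sunflowers}
After at most $\theta I$ incidences are removed, no link contains a sunflower with $2D$ petals of size $j$, where $j\le16$ or $j\ge2D/3$.
\end{lemma}
\begin{proof}
Links are intersecting, so we may assume $j\le d$. Call a $(k-j)$-set a \emph{centre} if it is the kernel of a sunflower of more than $D$ edges. No two centres $K,K^*$ are at distance $D-j$. Otherwise we could choose a petal $A$ of $K$ missing $K^*$, and then a petal of $K^*$ missing $K\cup A$, and obtain two edges at distance $D$.

Let $j\ge2D/3$ and $u=D-j\le j/2$. By Lemma \ref{lem:codes}(1), in each edge $E$ the $j$-sets $Q$ for which $E\sm Q$ is a centre have density at most $k^{-\gamma u}$. As $\binom Dj\le D^u$, the count $(*)$ settles this case.

Let $j\le16$. Take a maximal collection of sunflowers of $2D$ edges with petals of size $j$, such that sunflowers with the same kernel have no common edge. Let $\Omega$ be the set of pairs $(F,K)$ where $F$ belongs to a chosen sunflower with kernel $K$. We claim that
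\[
|\Omega|\le2D\binom{k}{j-1}|\cH|.
\]
Given this, $(*)$ shows that it suffices to remove the incidences $(F,P)$ with $P\supseteq F\sm K$ for some $(F,K)\in\Omega$.

To prove the claim, repeatedly delete a pair $(F,K)$ if either of the following holds:
\begin{itemize}
\item at most $D$ pairs of its sunflower survive;
\item for some $q\in F\sm K$, at most $D$ pairs $(F,K')$ with $K'\subseteq K\cup\{q\}$ survive.
\end{itemize}
The first rule deletes at most $|\Omega|/2$ pairs, and the second at most $D\binom k{j-1}|\cH|$. So if the claim fails, some pairs survive, and their kernels are centres. Fix such a kernel $K_0$, and let $K$ be one with $\delta(K,K_0)=i<D-j$. Choose a surviving pair $(F,K)$ whose petal misses $K_0$, and a vertex $q$ of that petal. The set $K\cup\{q\}$ has $i+1\le D$ vertices outside $K_0$. Hence some surviving $K'\subseteq K\cup\{q\}$ omits a vertex of $K_0$, and $\delta(K',K_0)=i+1$. Continuing, we reach distance $D-j$, which is impossible.
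\end{proof}

The third configuration depends on a scale $1\le s\le D$. Starting from $\cH$, repeatedly delete an edge $F$ if there are a set $\Gamma$ disjoint from $F$ and a set $\Delta\subseteq F$, both of size $D+s$, such that
\begin{equation}\label{eq:stuck}
\text{no remaining edge $F^*$ has $1\le\delta(F,F^*)\le2s$ and }(F\triangle F^*)\cap(\Gamma\cup\Delta)=\emptyset .
\end{equation}
Record these sets as $\Gamma_s(F)$ and $\Delta_s(F)$. The edges that are never deleted are called \emph{$s$-mobile}.

An \emph{$s$-cherry} is a triple $(R,F,F')$ of edges such that $R\cap F=R\cap F'$ and
\[
j:=\delta(R,F)\le\min\{s/\eps,\,D-s\},\qquad h:=\delta(F,F')\ge4s .
\]
Its \emph{kernel} is $R\cap F$. Since $\eps h\le\eps j\le s$, any $u$ with $s\le u\le h-s$ satisfies \eqref{eq:exposed}.

\begin{lemma}\label{lem:mobile}
If $(R,F,F')$ is an $s$-cherry and $R$ is $s$-mobile, then $(F,F')$ is exposed.
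\end{lemma}
\begin{proof}
Let $G$ be an $s$-mobile edge disjoint from $F\triangle F'$, initially $G=R$, and put $y=\delta(F,G)$. Suppose that $y+h<D+s$. Then $(F\cup F')\sm G$ and $G\sm F$ both have size less than $D+s$. So there is an $s$-mobile $G^*$ with $1\le\delta(G,G^*)\le2s$ such that $G\triangle G^*$ misses both sets. Replacing $G$ by $G^*$ keeps it disjoint from $F\triangle F'$ and increases $y$ by $\delta(G,G^*)$.

When this process stops, $y+h\ge D+s$, and either $y=j\le D-s$ or $y+h<D+3s$. In both cases $s\le D-y\le h-s$, so $G$ is a witness.
\end{proof}

An \emph{$s$-fork} is an $s$-cherry $(R,F,F')$ such that $(F,F')$ is not exposed, $F$ is not $s$-mobile, and
\[
(F\sm R)\cap\Delta_s(F)=\emptyset,\qquad |R\sm(F\cup\Gamma_s(F))|\ge s .
\]
The next lemma is the heart of the proof. Its use of homogeneous sunflowers is in the tradition of F\"uredi's structure theorem \cite{Furedi}.

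\begin{lemma}\label{lem:forks}
Let $\Omega$ be a set of $s$-forks with the same $j$ and $h$, such that forks with the same kernel have no common edge. Then $|\Omega|\le D^{O(j)}k^{j-s}|\cH|$.
\end{lemma}
\begin{proof}
Put $v=2j+h$. Fix $j$-sets $\mathsf R,\mathsf P,\mathsf P'$ with union $[v]$, where $\mathsf R$ is disjoint from the other two and $|\mathsf P\sm\mathsf P'|=h$. Fix also an $s$-set $\mathsf A\subseteq\mathsf R$. Encode each fork by its kernel $K$ and an injective word $\phi$ of length $v$ with letters outside $K$, so that
\[
R=K\cup\phi(\mathsf R),\quad F=K\cup\phi(\mathsf P),\quad F'=K\cup\phi(\mathsf P'),\quad \phi(\mathsf A)\cap\Gamma_s(F)=\emptyset .
\]

Let $\mathsf C$ be an $s$-subset of $\mathsf R$. Two forks are in the same \emph{$\mathsf C$-class} if they have the same edge $R$ and their words agree on $\mathsf R\sm\mathsf C$. For $\mathsf C\subseteq\mathsf P$ we make the same definition with $F$ and $\mathsf P$. In either case there are at most $k^{j-s}|\cH|$ classes. Distinct forks in a class have distinct kernels, so their words differ on $\mathsf C$.

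A \emph{$\mathsf C$-bundle} is a set of at least $\kappa=13D^2$ forks in one $\mathsf C$-class on which every coordinate is constant or injective. We say that the injective coordinates \emph{vary}. At least one coordinate of $\mathsf C$ varies.

\smallskip
\emph{In every $\mathsf A$-bundle, at least $s$ coordinates of $\mathsf P$ vary.} Suppose not. The edges $F$ of the forks in the bundle are distinct, because the kernels $R\cap F$ are. Let $(K,\phi)$ be the fork whose edge $F$ was deleted first. Each varying coordinate takes a value in $\Gamma_s(F)\cup\Delta_s(F)$ on at most $4D$ forks. So there is another fork $(K^*,\phi^*)$, with edge $F^*$, in which no varying coordinate does. The set $F\triangle F^*$ consists of values of $\phi$ and $\phi^*$ at varying coordinates of $\mathsf A\cup\mathsf P$. Hence $\delta(F,F^*)\le2s$. Moreover, $\phi(\mathsf A\cup\mathsf P)$ misses $\Gamma_s(F)\cup\Delta_s(F)$. This contradicts \eqref{eq:stuck}.

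\smallskip
\emph{Cleaning.} Put $\Sigma=v!\,(2\kappa)^vk^{j-s}|\cH|$, and suppose that $|\Omega|>(2^{j+1}+1)\Sigma$. By Lemma \ref{lem:ER}(1), all but $\Sigma$ forks can be partitioned into $\mathsf A$-bundles of size $2\kappa$. For some $s$-set $\mathsf Q\subseteq\mathsf P$, the bundles in which all of $\mathsf Q$ varies contain more than $2\Sigma$ forks. Keep only these.

Now repeatedly delete a fork if fewer than $\kappa$ forks of its $\mathsf A$-bundle survive, or if it lies in no $\mathsf Q$-bundle of surviving forks. The first rule deletes at most half of the forks. Those deleted by the second rule contain no $\mathsf Q$-bundle, so there are at most $\Sigma$ of them. Hence some forks survive.

\smallskip
\emph{Exchanges.} Let $G$ be the edge $R$ of one surviving fork. Consider a $\mathsf C$-bundle whose common edge $E$ has $\delta(E,G)\le D$. Varying coordinates in $\mathsf C$ take values in $E$, and all other varying coordinates take values outside $E$. Since $\kappa>vD$, the bundle contains a fork in which
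\begin{equation}\label{eq:exchange}
\text{varying coordinates in $\mathsf C$ have values in $G$, and the other varying ones do not.}
\end{equation}

Call a surviving fork \emph{clean} if $\phi(\mathsf P\cup\mathsf P')$ misses $G$. Its \emph{height} is $y=\delta(F,G)=|K\sm G|+j$. The fork we started from is clean and has height $j\le D-s$.

Take a clean fork with $y\le D-3s$, and apply \eqref{eq:exchange} to a surviving $\mathsf Q$-bundle containing it. This increases $|K\sm G|$ by an amount between $1$ and $s$, and leaves $\phi((\mathsf P\cup\mathsf P')\sm\mathsf Q)$ outside $G$. The edge $R$ of the new fork is at distance at most $y+s$ from $G$, so we may apply \eqref{eq:exchange} to its $\mathsf A$-bundle. This increases $|K\sm G|$ by an amount between $0$ and $s$. As all of $\mathsf Q$ varies in that bundle, the resulting fork is clean.

Thus the height rises in steps of size between $1$ and $2s$, and we reach a clean fork with $s\le D-y<3s\le h-s$. Then $G$ witnesses that its pair $(F,F')$ is exposed, contrary to the definition of a fork.
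\end{proof}

For all $s,j,h$ choose a maximal $\Omega$ as in Lemma \ref{lem:forks}. Remove every incidence $(E,P)$ such that $E$ is an edge of a chosen fork with kernel $K$ and $P\supseteq E\sm K$. Since $j\le s/\eps$, the count $(*)$ shows that at most $\theta I$ incidences are removed. Remove also the incidences of Lemmas \ref{lem:exposed} and \ref{lem:sunflowers}, and the at most $2D^3I/k$ incidences $(F,P)$ such that $P$ meets some $\Delta_s(F)$.

For each fixed $\eps$, we have removed at most $4\theta I$ incidences in all sufficiently late terms of the sequence. We may therefore \emph{let $\eps$ tend to $0$ slowly} along the sequence and retain this bound.

Let $\cR=\cR(T)$ be what remains of the link of $T$. We apply notions defined for edges to a member $P$ through the edge $T\cup P$. Call an ordered pair $(R,P)$ of members \emph{$s$-tight} if $P$ is not $s$-mobile and $|R\sm(P\cup\Gamma_s(P))|<s$. The families $\cR$ have the following properties.
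\begin{enumerate}
\item[(R1)] No pair of members is exposed.
\item[(R2)] There is no sunflower with $2D$ petals of size at most $16$ or at least $2D/3$.
\item[(R3)] If members $R,P,P'$ form an $s$-cherry, and $R,P$ are both $s$-mobile or both not, then $(R,P)$ is $s$-tight.
\end{enumerate}
For (R3), Lemma \ref{lem:mobile} and (R1) exclude the mobile case. In the other case a pair that is not tight would give a fork, contradicting the maximality of $\Omega$.

\medskip
\textbf{Next, we describe the links that remain.}
\medskip

Let $\omega(m)$ be the largest size of a subfamily of some $\cR(T)$ with all distances at most $m$.

\begin{lemma}\label{lem:omega}
For $1\le m\le D/2$ we have $\log\omega(m)=O(m\log(2D/m))$. In particular, $\omega(m)=e^{o(D)}$ when $m=o(D)$.
\end{lemma}
\begin{proof}
For $m\le16$, classify the members by their trace on one of them. Then (R2) and the Erd\H{o}s--Rado theorem give $\omega(m)\le D^{O(1)}$.

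Let $m>16$ and $s=\lceil\eps m\rceil$, so that $4s\le m/2$. From a subfamily with distances at most $m$, choose at least half of the members, forming a family $\cA$, so that all or none are $s$-mobile. Put $b=\sum_{i\le m}\binom{2D}{i}$.

Fix $R\in\cA$. By (R3), the members $P\in\cA$ with a given trace on $R$ for which $(R,P)$ is not $s$-tight are at mutual distances less than $4s$. So there are at most $b\,\omega(4s)$ non-tight pairs $(R,P)$. Next fix $P$. The members $R$ with $(R,P)$ tight have at most $b^2$ traces on $P\cup\Gamma_s(P)$, and those with the same trace are at distances less than $s$. Counting ordered pairs gives $\omega(m)\le4b^2\omega(\lfloor m/2\rfloor)$. Since $b\le(2eD/m)^m$, the lemma follows by iteration.
\end{proof}

We record two facts about small intersections.
\begin{enumerate}
\item[(R4)] If $R\in\cR$ and $m=o(D)$, then at most $e^{o(D)}$ members $P$ have $w\le|P\cap R|\le m$.
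\item[(R5)] A subfamily of $\cR$ with pairwise intersections smaller than $u\le D/3$ has at most $D^{3u}$ members.
\end{enumerate}
For (R4), two members with the same trace of size $u\ge w$ on $R$ are at distance less than $2u$, since otherwise $T\cup R$ would be a witness for them. There are $e^{o(D)}$ possible traces, so Lemma \ref{lem:omega} applies. Fact (R5) follows from (R2) and Lemma \ref{lem:ER}(2). Note that $D^{3w}=e^{o(D)}$.

From now on $s=\lceil\eps D\rceil=o(D)$. For an edge $F$ that is not $s$-mobile, put $Y(F)=F\cup\Gamma_s(F)$. For a remaining incidence $(F,P)$ of such an edge, put
\[
T=F\sm P,\qquad W=P\cup\Gamma_s(F),\qquad \cD(F,P)=\{R\in\cR(T):|R\sm W|<s\}.
\]
Thus $|W|=2D+s$ and $Y(F)=T\cup W$. Call $(F,P)$ \emph{good} if
\[
|\cD(F,P)|\ge\tfrac14\,4^De^{-\sqrt D}D^{-3w}.
\]
This threshold is $2^{|W|}e^{-o(D)}$.

\begin{lemma}\label{lem:good}
The incidences that are not good form a negligible set.
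\end{lemma}
\begin{proof}
It suffices to show that no $\cR$ has more than $4^De^{-\sqrt D}$ members that are not good. Otherwise take at least half of them, forming a family $\cA$, so that all or none are $s$-mobile. By (R5) and Tur\'an's theorem, at least $|\cA|^2D^{-3w}$ ordered pairs $(R,P)\in\cA^2$ have $|R\cap P|\ge w$.

For fixed $R$, at most $e^{o(D)}$ of these pairs have $|R\cap P|<s$, by (R4). At most $2^D\omega(4s)$ of the others fail to be $s$-tight, by (R3). So at least half of all these pairs are $s$-tight. Hence some $P\in\cA$ occurs in at least $|\cA|D^{-3w}/2$ tight pairs $(R,P)$. Then $P$ is good, a contradiction.
\end{proof}

Each subset of $W$ is the trace of at most $\omega(s)=e^{o(D)}$ members of $\cD(F,P)$. So Hoeffding's inequality gives the following.
\begin{enumerate}
\item[(R6)] If $(F,P)$ is good and $X_1,X_2\subseteq W$, then at least half of the members of $\cD(F,P)$ contain $|X_i|/2+o(D)$ vertices of $X_i$ for both $i=1,2$.
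\end{enumerate}

\begin{lemma}\label{lem:near}
There is $\lambda=o(D)$ such that, for every good incidence $(F,P)$ and every edge $G$,
\[
|G\cap W|-2|T\sm G|\ge\lambda\quad\Longrightarrow\quad|G\sm Y(F)|\le\lambda .
\]
\end{lemma}
\begin{proof}
Put $x=|G\cap W|$ and $a=|T\sm G|$. Then $|G\sm T|=D+a=O(D)$ and $|G\sm Y(F)|=D+a-x$. The error terms below do not depend on $\lambda$.

The members of $\cD(F,P)$ have at most $2^xe^{o(D)}$ traces on $G$. By (R6), there is a trace of size $x/2+o(D)$ such that the members with this trace on $G$ have at least $2^{|W\sm G|}e^{-o(D)}$ different traces on $W\sm G$. Apply Lemma \ref{lem:conc} to the latter traces and their complements. We obtain two members $P_1,P_2$ with the same trace on $G$ and with
\[
h:=\delta(P_1,P_2)\ge|W\sm G|/2-o(D)=D-x/2-o(D).
\]
Moreover,
\[
u:=D-\delta(T\cup P_1,G)=|P_1\cap G|-a=x/2-a+o(D).
\]
If $\lambda$ is large enough compared with $w$ and the error terms, then $u\ge w$. By (R1), $G$ is not a witness for $(P_1,P_2)$, so $h-u<\eps h$. Thus $D+a-x\le h-u+o(D)=o(D)$, which is at most $\lambda$ for a suitable $\lambda=o(D)$.
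\end{proof}

Call an edge \emph{regular} if it has at least $\theta\binom kD$ good incidences. Keep only the good incidences of regular edges; the loss is negligible. For regular edges write $F\sim F'$ if $\delta(Y(F),Y(F'))\le D/10$.

\begin{lemma}\label{lem:classes}
\textup{(1)} The relation $\sim$ is an equivalence, and $F\sim F'$ implies $\delta(Y(F),Y(F'))=o(D)$.

\textup{(2)} If kept incidences $(F,P)$ and $(F',P')$ lie in the same link and $F\not\sim F'$, then $|P\cap P'|=o(D)$.
\end{lemma}
\begin{proof}
Write $Y=Y(F)$ and $Y'=Y(F')$, and use primes for the objects attached to $(F',P')$.

(1) It suffices to show that $|Y'\sm Y|\le D/5$ implies $|Y'\sm Y|=o(D)$. We have $|F\sm F'|\le2D$. So the orderings of good sets of $F$ lying in $F\cap F'$ have measure at least $\theta/3$ in $(F\cap F')^D$, and the same holds for $F'$. By Lemma \ref{lem:conc}, there are good incidences $(F,P)$ and $(F',P')$ with $|P\cap P'|=D-o(D)$.

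Apply (R6) to $(F',P')$ and the sets $P\cap P'$ and $W'\sm Y$. We obtain an edge $G=T'\cup R$ with
\[
|W\sm G|\ge D/2-o(D),\qquad |Y'\sm Y|/2-o(D)\le|G\sm Y|\le D/5+s .
\]
From $|T\sm G|+|W\sm G|=D+s+|G\sm Y|$ and $|W|=2D+s$ we get
\[
|G\cap W|-2|T\sm G|=|W\sm G|-s-2|G\sm Y|\ge D/10-o(D).
\]
Lemma \ref{lem:near} now gives $|G\sm Y|=o(D)$, and hence $|Y'\sm Y|=o(D)$.

(2) Here $T=T'$. Apply (R6) to $(F',P')$ and the sets $W'\cap W$ and $W'\sm W$, and then apply Lemma \ref{lem:near} to the resulting edge. It follows that $|W\cap W'|=o(D)$ or $|W'\sm W|=o(D)$. The second alternative would give $F\sim F'$.
\end{proof}

\medskip
\textbf{We now split the edges into clusters.}
\medskip

In each equivalence class fix an edge $F^*$, and put $Y^*=Y(F^*)$. Every edge $F$ of the class has $|F\sm Y^*|=o(D)$. Discard the negligible set of incidences $(F,P)$ for which $P$ meets $F\sm Y^*$. Within one link, the remaining edges of the class then have the same set $O=F\sm Y^*$, namely $T\sm Y^*$.

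Fix a class and a set $O$. The corresponding edges lie in $Y_0=Y^*\cup O$, and $|Y_0|\le k+2D$. We decompose them greedily, as in the spread approximation method \cite{KZ}. Put $\tau=D^{20}$ and $\Lambda=k/\tau$. Choose $Y\subseteq Y_0$ maximizing $|\cK|\Lambda^{-g}$, where $g=|Y|-k$ and $\cK$ is the set of those edges contained in $Y$ that have not yet been used. Call $\cK$ a \emph{cluster}, remove it, and repeat.

By maximality, for every $S\subseteq Y$,
\begin{equation}\label{eq:spread}
|\{F\in\cK:F\cap S=\emptyset\}|\le\Lambda^{-|S|}|\cK| .
\end{equation}
Likewise, for $S\subseteq Y_0\sm Y$, at most $\Lambda^{|S|}|\cK|$ edges of later clusters lie in $Y\cup S$. Discard each incidence $(F',P)$ of a later cluster for which $F'\sm P\subseteq Y$. Here $P$ contains the nonempty set $F'\sm Y$, so the number of these incidences is at most
\[
|\cK|\binom kD\sum_{i\ge1}(2D)^i\Lambda^i(D/k)^i=O(\theta)\,|\cK|\binom kD .
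\]
The total loss over all clusters is negligible. Now, within one link, the remaining members from one class all belong to a single cluster. We call them a \emph{group}.

By Lemma \ref{lem:classes}(2), members of different groups of a link share $o(D)$ vertices. Taking one member from each group and using (R4) and (R5) with $u=w$, we see that a link has $e^{o(D)}$ groups. So we may discard all groups with fewer than $3^D$ members, again with negligible loss.

A group from the cluster $\cK$ consists of $D$-subsets of the $(D+g)$-set $Y\sm T$. Write $B_g=\binom{D+g}{D}$, and let $\nu$ be the size of the group divided by $B_g$. Note that $B_g\ge3^D$ forces $g\ge D/2$.

\begin{lemma}\label{lem:share}
In every link, the sum of $\sqrt\nu$ over the groups is at most $1$.
\end{lemma}
\begin{proof}
We may assume that there are at least two groups. Let $\mathcal P$ be one of them, with parameter $g$, and let $R$ be a member of another. We first count the members $P\in\mathcal P$ with $|P\cap R|=u$. Those with $u\ge D/(300\log D)$ number $e^{o(D)}$ in total, by (R4) and Lemma \ref{lem:classes}(2).

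For smaller $u\ge1$, let $p$ be the least integer with $(D/p)^p\ge D^{60u}$. Then $p\le D/4$ and $(D/p)^p\le D^{61u}$. So every $h$ with $2u\le h\le2p$ has $h\log(3D/h)\le244u\log D$, and therefore satisfies \eqref{eq:exposed}. By (R1), two members with the same trace of size $u$ on $R$ are at distance less than $2u$ or more than $2p$.

In $\binom{Y\sm T}{D}$, a ball of radius $2u$ has at most $D^{5u}$ elements, and a ball of radius $p$ has at least $D^{60u}$. By the sphere-packing argument, each of the at most $D^u$ traces is shared by at most $B_gD^{-55u}$ members. Thus at most $B_gD^{-54u}$ members of $\mathcal P$ have $|P\cap R|=u$.

Let $1\le v\le v_0:=\lfloor D/(100\log D)\rfloor$, and suppose that $\mathcal P$ has $\nu\ge D^{-20v}$. Then the fraction of $P\in\mathcal P$ with $|P\cap R|\ge v$ is at most
\[
2D^{-34v}+3^{-D}e^{o(D)}\le D^{-30v}.
\]
For $v=1$ this is impossible, because the link is intersecting. So every group has $\nu<D^{-20}$. For $v\ge2$, at most $D^{3v}$ groups have $\nu\ge D^{-20v}$. Otherwise we could greedily choose representatives of $D^{3v}+1$ groups with pairwise intersections smaller than $v$, contrary to (R5). The remaining $e^{o(D)}$ groups have $\nu<D^{-20v_0}\le e^{-D/6}$. Therefore
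\[
\sum\sqrt\nu\le\sum_{v\ge2}D^{3v-10(v-1)}+e^{o(D)-D/12}=o(1).\qedhere
\]
\end{proof}

For a cluster $\cK\subseteq\binom Yk$, let $\mu$ be its density. Let $\sigma$ be the average of $|\cK(F\sm P)|/B_g$ over all incidences $(F,P)$ with $F\in\cK$, discarded or not. The next lemma is an elementary form of small-set expansion for global families; compare \cite{KLLM}.

\begin{lemma}\label{lem:expand}
With $N=\lceil100\log D\rceil$, every cluster satisfies $\sigma^N\le(1+\theta)\mu$.
\end{lemma}
\begin{proof}
Let $\cZ=\{Y\sm F:F\in\cK\}\subseteq\binom Yg$. Consider the following walk on $\binom Yg$. From $Z$, add a uniformly random $D$-subset of $Y\sm Z$, and move to a uniformly random $g$-subset of the union. Start at a uniformly random $Z_0\in\cZ$. Then $\sigma=\Pr(Z_1\in\cZ)$. The transition matrix is symmetric and positive semidefinite, so Jensen's inequality gives $\sigma^N\le\Pr(Z_N\in\cZ)$.

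Condition on $Z_0$ and on $S=Z_0\cap Z_N$. By symmetry, $Z_N\sm S$ is a uniformly random $(g-|S|)$-subset of the $k$-set $Y\sm Z_0$. By \eqref{eq:spread}, the conditional probability that $Z_N\in\cZ$ is at most
\[
\mu\binom{k+g}{g}\Lambda^{-|S|}\Big/\binom{k}{g-|S|}\le\bigl(1+O(D^2/k)\bigr)\mu\,\tau^{|S|}.
\]
A vertex of $S$ either stays in every $Z_i$ or is added at some step. At each step, a given $i$-set is added with probability at most $(D/k)^i$. Whatever is added, a given $i$-subset of the current set stays with probability at most $(g/(g+D))^i\le(2/3)^i$. Hence, for $S_0\subseteq Z_0$,
\[
\Pr(S_0\subseteq Z_N\mid Z_0)\le\pi^{|S_0|},\qquad\text{where }\pi=(2/3)^N+ND/k\le2D^{-40}.
\]
It follows that $\mathbb E\,\tau^{|S|}\le(1+\tau\pi)^g=1+O(D^{-19})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We claim that in our counterexamples every cluster satisfies
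\begin{equation}\label{eq:gain}
B_g\sqrt\sigma\le(1-D^{-3}/2)B .
\end{equation}
There are three cases.
\begin{itemize}
\item If $g<d$, then $B_g<B/2$.
\item If $g=d$, then $B_g=B$. If $\sigma>1-D^{-3}$, Lemma \ref{lem:expand} would give $\mu\ge1-O(D^{-3}\log D)$, and $Y$ would be the set required by the proposition. So $\sigma\le1-D^{-3}$.
\item If $g=D+r$ with $0\le r\le D$, then $B_g\le2^{r+1}B$. No two sets $Y\sm F$ with $F\in\cK$ are at distance $D$, so Lemma \ref{lem:codes}(2) gives $\mu\le k^{-c(r+1)}$. As $\log k/\log D\to\infty$, Lemma \ref{lem:expand} yields $\sigma\le100^{-(r+1)}$.
\end{itemize}
This proves \eqref{eq:gain}.

Let $I_\cK=\binom kD|\cK|$, and let $\rho_\cK I_\cK$ be the number of incidences of $\cK$ that were never discarded. Summing over the groups that come from $\cK$, we have
\[
\sum\nu=\frac{\rho_\cK I_\cK}{B_g},\qquad\sum\nu^2\le\frac{\sigma I_\cK}{B_g}.
\]
H\"older's inequality $(\sum\nu)^3\le(\sum\sqrt\nu)^2\sum\nu^2$ gives $\sum\sqrt\nu\ge\rho_\cK^{3/2}I_\cK/(B_g\sqrt\sigma)$. We also have $\rho^{3/2}\ge(3\rho-1)/2$ for $\rho\ge0$, as well as $\sum_\cK I_\cK\le I$ and $\sum_\cK\rho_\cK I_\cK\ge(1-O(\theta))I$. By Lemma \ref{lem:share} and \eqref{eq:gain},
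\[
|\partial\cH|\ge\sum_\cK\frac{\rho_\cK^{3/2}I_\cK}{(1-D^{-3}/2)B}\ge\frac{1-O(\theta)}{1-D^{-3}/2}\cdot\frac IB>\frac IB .
\]
This contradicts the assumption $B|\partial\cH|\le I$.
\end{proof}

\medskip
\textbf{Finally, we remove the nearly complete piece.}
\medskip

\begin{lemma}\label{lem:remove}
Let $k\ge4D^2$ and $|Y|=k+d$. Suppose that $\cH_Y=\cH\cap\binom Yk$ has density $1-\eta$, where $\eta\le1/(4D^2)$. Then at least $(1-\eta/2)\binom{k+d}{\ell}$ of the $\ell$-subsets of $Y$ belong to $\partial\cH_Y$ and not to $\partial(\cH\sm\cH_Y)$.
\end{lemma}
\begin{proof}
Call a $d$-set $Z\subseteq Y$ \emph{missing} if $Y\sm Z\notin\cH$. Call an $\ell$-set $T\subseteq Y$ \emph{bad} if it lacks the stated property, and put $U=Y\sm T$, so that $|U|=2d+1$.

For bad $T$ there are $0\le r\le d$ and $W\subseteq U$ with $|W|=d+r+1$ such that every $Z$ with $|Z\cap W|=r$ is missing. Indeed, if $T\notin\partial\cH_Y$, take $r=d$ and $W=U$. Otherwise $T$ lies in an edge $G\not\subseteq Y$, and we take $r=|G\sm Y|-1$ and $W=Y\sm G$. Then
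\[
\delta(G,Y\sm Z)=r+1+d-|Z\cap W|,
\]
which equals $D$ when $|Z\cap W|=r$.

Order $Y$ uniformly at random, and let $U$ consist of the first $2d+1$ vertices and $T$ of the rest. For $0\le a,b\le d$, define two $d$-sets. The set $Z_a$ consists of the first $a$ vertices of $U$ and the first $d-a$ vertices of $T$. The set $Z'_b$ consists of the last $b$ vertices of $U$ and the last $d-b$ vertices of $T$. For fixed $a,b$, the pair $(Z_a,Z'_b)$ is a uniformly random pair of disjoint $d$-sets. So both are missing with probability at most $\eta^2\binom{k+d}{d}/\binom kd\le2\eta^2$.

Suppose that $T$ is bad. Since $|U\sm W|=d-r$, the number $|Z_a\cap W|$ rises from $0$ to at least $r$ in steps of size at most $1$ as $a$ runs from $0$ to $d$. Hence some $Z_a$ is missing, and similarly some $Z'_b$ is missing. So $T$ is bad with probability at most $2D^2\eta^2\le\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
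Families of the form \eqref{eq:example} clearly give equality. It remains to show that every $\ell$-avoiding $\cH$ with $B|\partial\cH|\le I$ has this form. We use induction on $|\cH|$, the empty family being trivial.

Take $Y$ from Proposition \ref{prop}, let $\eta$ be as in Lemma \ref{lem:remove}, and put $\cH'=\cH\sm\cH_Y$. By induction, $B|\partial\cH'|\ge\binom kD|\cH'|$. Lemma \ref{lem:remove} then gives
\[
B|\partial\cH|\ge(1-\eta/2)\binom kD\binom{k+d}{k}+B|\partial\cH'|\ge\binom kD\bigl(|\cH_Y|+|\cH'|\bigr)=I .
\]
Both inequalities must be equalities. Hence $\eta=0$, and $\cH'$ has the form \eqref{eq:example} by induction. By Lemma \ref{lem:remove} with $\eta=0$, no $\ell$-subset of $Y$ belongs to $\partial\cH'$. So $Y$ shares fewer than $\ell$ vertices with each of the sets $Y_i$ defining $\cH'$, and $\cH$ has the form \eqref{eq:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erdos}]
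Combining \eqref{eq:shadow} with $|\partial_\ell\F|\le\binom n\ell$ gives \eqref{eq:bound}. Equality holds exactly when $\F$ has the form \eqref{eq:example} and the sets $Y_i$ cover every $\ell$-set. This means that they form a Steiner system $S(\ell,k+d,n)$.
\end{proof}

\end{document}
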